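\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Forest fire processes with simultaneous regrowth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a forest fire process in which matches fall at rate $\la$, a fire crosses each edge between two trees with probability $p$, and each burnt area grows back all at once after a delay with an arbitrary integrable law. We compute its equilibrium on every finite graph: it is Bernoulli percolation reweighted by $\prod_C(1+\la|C|)$. This allows us to decide, in every dimension, whether the model becomes critical by itself as $\la\to0$. On regular trees it does: for every supercritical $p$, the fires converge to exactly critical percolation clusters. On $\zz^d$ it does not. For $d\geq2$, $p>p_c$ and $\la$ small, there is no translation invariant equilibrium with finite fires. In a large box, the small fires have a stretched exponential tail uniformly in $\la$. The others burn a fraction $\theta(p)$ of the box, and their times converge to a stationary renewal process. On $\zz$, the translation invariant equilibrium is unique and explicit for every $\la$.
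\end{abstract}

\maketitle

\part{Introduction}

\section{Introduction}

Let $G=(V,E)$ be a graph with bounded degrees. Each site either carries a tree or is burnt. Given a rate $\la>0$, a number $p\in(0,1)$ and a law $\nu$ on $(0,\infty)$ with finite mean, we use the following rules:

\smallskip
$\bullet$ matches fall on each site at rate $\la$;

$\bullet$ a match that hits a tree starts a fire, which spreads instantaneously and crosses each edge between two trees with probability $p$, independently of everything else;

$\bullet$ the set of sites destroyed by this fire, which we call a {\it scar}, stays empty during a $\nu$-distributed time and then grows back all at once.

\smallskip
We want to describe the equilibrium when matches are rare. Subsection \ref{i1} recalls where the model and the question come from, and Subsection \ref{i2} reviews the rigorous results. Our results and methods are outlined in Subsection \ref{i3}, and Subsection \ref{i4} gives the plan.

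\subsection{Forest fires and self-organized criticality}\label{i1}

In the model of Drossel and Schwabl \cite{ds}, $p=1$ and the burnt sites recover independently at rate $1$. It was proposed as an example of {\it self-organized criticality}: as $\la\to0$, the density of trees should adjust itself so that the sizes of the fires follow a power law. Whether this happens in the plane is disputed, see Grassberger \cite{g} and Pruessner and Jensen \cite{pj}.

Both of our modifications come from this literature. The parameter $1-p$ is the {\it immunity} of Drossel, Clar and Schwabl \cite{dcs}. Deterministic regrowth, $\nu=\delta_1$, was considered by Drossel \cite{dr} and by Chan, Krapivsky and Redner \cite{ckr}, without immunity. They found synchronization instead of criticality, mainly through one-dimensional arguments and simulations. When $p=1$ the reason is simple: two neighbors that burn together once do so forever. When $p<1$, scars are also broken up at each cycle. We will see that the outcome of this competition depends on the graph.

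\subsection{Geometry of the lattice}\label{i2}

On $\zz$, the Drossel--Schwabl model was studied by van den Berg and J\'arai \cite{vdbj} and by Brouwer and Pennanen \cite{bp}. Bressaud and Fournier proved uniqueness of the invariant law for $\la=1$ in \cite{bf1}. They obtained the scaling limit on bounded time intervals in \cite{bf2}, and extended it in \cite{bf3} to seeds falling according to general renewal processes. Their conclusion is that dimension one shows no self-organized criticality. On the complete graph, by contrast, R\'ath and T\'oth \cite{rt} proved that the system becomes critical and remains so.

On $\zz^d$ with $d\geq2$, D\"urre \cite{du} constructed the process and Stahl \cite{st} proved that invariant laws exist. The fine planar results, such as those of Kiss, Manolescu and Sidoravicius \cite{kms} and of van den Berg and Nolin \cite{vdbn}, concern times near the first percolation time or models without regrowth. We know of no published rigorous description of the equilibrium of a forest fire on $\zz^d$, $d\geq2$, in the limit of rare matches. A natural guess is that mean-field criticality holds at least when $d$ is large.

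\subsection{Main ideas of the present paper}\label{i3}

We obtain such a description for the model above, in all dimensions and for all laws $\nu$. For this model, the guess is wrong.

\smallskip
$\bullet$ On a regular tree, the model is self-organized critical in an exact sense. A fire is a Bernoulli percolation cluster whose parameter tends to the critical value as $\la\to0$, whatever the supercritical value of $p$.

$\bullet$ On $\zz^d$, $d\geq2$, this state does not exist, however large $d$ is and however close $p>p_c$ is to $p_c$. Finite boxes synchronize instead, and we identify their scaling limit.

$\bullet$ On $\zz$, the translation invariant equilibrium is unique and explicit for all $\la$.

\smallskip
The starting point is that the law of the space-time picture formed by the scars is symmetric under time reversal, although a fire seems to be an irreversible event. A fire is stopped by a closed edge with probability $1-p$, and by an existing scar with probability $1$. Two adjacent scars that coexist therefore gain a factor $(1-p)^{-1}$ per common edge, and this factor does not depend on which of them came first. The same cancellation underlies Wolff's cluster algorithm \cite{w}.

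The process is thus a loss network with an attractive interaction. On a finite graph, the fact that its equilibrium depends on $\nu$ only through its mean is an instance of the classical insensitivity of such networks \cite{bll,za}. On $\zz^d$ we use an entropy argument in the tradition of Holley \cite{ho}. What remains is a static problem, with a weight $\prod_C(1+\la|C|)$ that is non-local and penalizes connections. We treat it by a Peierls argument on coarse-grained blocks in the style of Pisztora \cite{pi}.

We stress that our results do not cover the original Drossel--Schwabl model, in which burnt sites recover independently at random times. Its equilibrium for small $\la$ remains an open problem, even on $\zz$.

\subsection{Plan of the paper}\label{i4}

Part 2 contains the definitions (Section \ref{sdef}), the results (Sections \ref{seq} to \ref{szd}) and a discussion of the model (Section \ref{sdisc}). The proofs are in Part 3. Sections \ref{prev} and \ref{pgibbs} identify the equilibria, Section \ref{ptree} treats trees, and Sections \ref{pcont} to \ref{pinf} treat $\zz^d$.

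\part{Notation and results}

\section{Definitions, notation and assumptions}\label{sdef}

We always assume that $p\in(0,1)$ and $\la>0$. After a change of time scale, we may also assume that $\nu$ has mean $1$. We set $\nu_*(du)=\nu((u,\infty))du$.

We write $P_p$ for Bernoulli bond percolation and $C(x)$ for the cluster of the site $x$. On $\zz^d$, we set $\theta(p)=P_p(|C(0)|=\infty)$, and $p_c$ is the critical probability.

\subsection{The model}

Let $\cA$ be the set of finite nonempty connected subsets of $V$. A {\it landscape} is a family $\sigma$ of pairwise disjoint elements of $\cA$, its scars. Its {\it forest} $F(\sigma)$ is the set of sites that belong to no scar. In the landscape $\sigma$, the set $A\in\cA$ burns at rate
$$
\rho(A|\sigma)=\la|A|\,P_p\big(A\text{ is a cluster of the percolation on the graph induced by }F(\sigma)\big).
$$
This vanishes unless $A\subset F(\sigma)$. Let $e(A,B)$ be the number of edges between $A$ and $B$, and put $w(A)=\rho(A|\emptyset)$. Then
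\begin{equation}\label{wh}
\rho(A|\sigma)=w(A)h(A|\sigma),\qquad
h(A|\sigma)=\one_{\{A\subset F(\sigma)\}}\prod_{B\in\sigma}(1-p)^{-e(A,B)}.
\end{equation}

We record a fire as a triple $(A,s,\ell)$, meaning that $A$ is a scar during $[s,s+\ell)$.

\begin{defin}\label{dproc}
A stationary $FF(\la,p,\nu)$-process is a point process $\Xi$ on $\cA\times\rr\times(0,\infty)$, invariant in law under time shifts, such that

(i) for all $t$, the scars present at time $t$ form a landscape $\sigma_t$, and no two fires occur at the same time;

(ii) in the natural filtration of $\Xi$, the fires that burn a given $A\in\cA$ have stochastic intensity $\rho(A|\sigma_{s-})\,ds\,\nu(d\ell)$.

It is called proper if the percolation with parameter $p$ on $F(\sigma_0)$ a.s.\ has no infinite cluster.
\end{defin}

In this definition, a match that would start an infinite fire is ignored. The process is proper when this never happens. The proper processes are therefore exactly the equilibria of the rules of the introduction in which all fires are finite.

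We denote by $\xi_t$ the landscape $\sigma_t$ together with the remaining time $u_t(A)=s+\ell-t$ of each of its scars.

\subsection{Gibbs landscapes}

\begin{defin}\label{dgibbs}
A random landscape $\sigma$ is Gibbs if, for all $A\in\cA$ and all measurable $\Psi\geq0$,
\begin{equation}\label{gnz}
\E\big[\one_{\{A\in\sigma\}}\Psi(\sigma)\big]=\E\big[\rho(A|\sigma)\Psi(\sigma\cup\{A\})\big].
\end{equation}
\end{defin}

To a random landscape $\sigma$ we attach a bond configuration $\omega$ as follows. Given $\sigma$, we use $P_p$ on $F(\sigma)$. Independently on each scar, we use $P_p$ conditioned to connect that scar. All other edges are closed. Each scar is then a cluster of $\omega$. For $x\in F(\sigma)$, the cluster $C(x)$ has the law of the set that a match falling on $x$ would burn.

On a finite graph, we define
$$
W(\omega)=\prod_{C\text{ cluster of }\omega}(1+\la|C|),\qquad
\phi_G(\omega)=\frac{P_p(\omega)W(\omega)}{Z_G},
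$$
where $Z_G$ is the normalizing constant. Since $(1+\la a)(1+\la b)\geq1+\la(a+b)$, opening edges can only decrease $W$. Also $1\leq W\leq e^{\la|V|}$.

\section{The equilibrium}\label{seq}

\begin{theo}\label{tfin}
Let $G$ be finite. From any initial state, the law of $\xi_t$ converges in total variation to the following equilibrium. Draw $\omega$ according to $\phi_G$. Declare each cluster $C$ to be a scar with probability $\la|C|/(1+\la|C|)$, independently. Give the scars i.i.d.\ remaining times with law $\nu_*$.
\end{theo}

\begin{theo}\label{tgibbs}
(a) For any translation invariant stationary $FF(\la,p,\nu)$-process on $\zz^d$, the landscape $\sigma_0$ is Gibbs. Given $\sigma_0$, the remaining times are i.i.d.\ with law $\nu_*$.

(b) On any $G$, every Gibbs landscape has the law of $\sigma_0$ for some stationary $FF(\la,p,\nu)$-process. If $G=\zz^d$ and the landscape is translation invariant, the process can be chosen translation invariant.
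\end{theo}

\subsection*{Heuristic arguments}
Summing \eqref{gnz} over $A\ni x$ gives, on a finite graph,
$$
\Pr(x\text{ is burnt})=\la\,\E\big[|C(x)|\one_{\{x\in F(\sigma)\}}\big].
$$
If a positive fraction of the sites is burnt, the mean size of a fire is thus of order $1/\la$. This is the usual argument in favor of criticality. But a mean can diverge because of a power law, or because of rare giant fires. Cutting $\zz^d$ into scars of volume $n$ gains only $\log(1+\la n)$ per scar in $\log W$, while for $p>p_c$ it costs a surface term of order $n^{(d-1)/d}$. So a giant scar should prevail. On a tree, the boundary of a ball carries a positive fraction of its volume, and this reasoning does not apply.

\section{Main result on trees and on $\zz$}\label{stree}

Let $\mathbb{T}_k$ be the regular tree of degree $k+1$, where $k\geq1$, so that $\mathbb{T}_1=\zz$. Let $q$ be the unique solution in $(0,\min(p,1/k))$ of
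\begin{equation}\label{eqq}
(p-q)(1-kq)=\la(1-p)q,
\end{equation}
and put $\chi=(1+q)/(1-kq)$.

\begin{theo}\label{ttree}
(a) The equilibrium landscapes of the balls of $\mathbb{T}_k$ converge locally to a law $\mu$, which is the law of $\sigma_0$ for a proper stationary process. Under $\mu$, a site carries a tree with probability $1/(1+\la\chi)$. Given that it does, the set burnt by a match falling there has the law of its cluster under $P_q$.

(b) If $k\geq2$ and $p\geq1/k$, then $q\to1/k$ as $\la\to0$. Hence the size of a fire converges in law to that of a critical cluster, which equals $n$ with a probability of order $n^{-3/2}$.

(c) If $k=1$, then $\sigma_0$ has law $\mu$ for every translation invariant stationary process.
\end{theo}

Point (b) is self-organized criticality, since $p$ needs no tuning. On $\zz$, fires are large only if $p$ is near $1$. If $1-p=\kappa\la$ and $\la\to0$, then \eqref{eqq} gives $(1-q)/\la\to v$, where $v>\kappa$ solves $v(v-\kappa)=\kappa$. The size of a fire, multiplied by $\la$, then has the limiting density $v^2xe^{-vx}$. As in \cite{bf3}, large fires in dimension one have an exponential tail.

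\section{Main results on $\zz^d$, $d\geq2$}\label{szd}

\subsection{The infinite lattice}

\begin{theo}\label{tinf}
Let $d\geq2$.

(a) If $\theta(p)=0$, or if $\la\geq2d(1-p)^{-2d}$, there exists a proper translation invariant stationary $FF(\la,p,\nu)$-process on $\zz^d$.

(b) If $p>p_c$, there is $\la_0=\la_0(d,p)>0$ such that no such process exists for $\la\leq\la_0$, whatever $\nu$ is.
\end{theo}

For every $p>p_c$ there is thus a phase transition in $\la$, and the limit $\la\to0$ lies in the phase where finite fires cannot hold back the forest.

\subsection{The scaling limit}

The next result describes what happens instead. Let $\Lambda_N=\{0,\dots,N\}^d$ and consider the stationary process on this finite graph. Let $S$ be the number of trees destroyed by a match falling at time $0$ on a uniformly chosen site.

\begin{theo}\label{tbox}
Let $d\geq2$ and $p>p_c$.

(a) There are $\la_0,c,\kappa>0$, depending only on $d$ and $p$, such that for all $\la\leq\la_0$ and all $N,n\geq1$,
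$$
\Pr(S\geq n)\leq\kappa\exp\big(-cn^{(d-1)/d}\big)+\frac1{\la|\Lambda_N|}.
$$

(b) Let $\la\to0$ and $N\to\infty$, with $\la N^d\to\infty$. Then the density of trees at time $0$ tends in probability to $1-\theta(p)$. Call a fire giant if it burns at least $\theta(p)|\Lambda_N|/2$ sites. The times of the giant fires converge in law to the stationary renewal process with inter-arrival law $\nu$. On a bounded time interval, with probability tending to $1$, each of them burns a fraction $\theta(p)+o(1)$ of the box.
\end{theo}

By (a), the sizes of the fires have no power law tail in the limit $N\to\infty$ followed by $\la\to0$. The same limit gives criticality on trees. By (b), the box synchronizes even when it is hit by arbitrarily many matches per unit of time. For $\nu=\delta_1$ the limit is periodic, with a uniform random phase.

\section{On some other modelling choices}\label{sdisc}

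Simultaneous regrowth is essential for the time reversal. When $\nu=\delta_1$ it is the same thing as independent regrowth, and the model is that of \cite{dr} with the immunity of \cite{dcs}. When $\nu$ is exponential, each burnt site recovers at rate $1$ as in \cite{dcs}. Only the correlations between the sites of one scar are different. Our results then show that arguments which neglect these correlations can predict criticality wrongly in every dimension.

We do not prove that the transition of Theorem \ref{tinf} occurs at a single value of $\la$. We also leave aside the stationary processes that are not translation invariant.

\part{Proofs}

\section{Time reversal}\label{prev}

The following proposition contains Theorem \ref{tgibbs}-(a). In the finite case we allow arbitrary weights $w(A)\geq0$ in \eqref{wh}, which will be needed to handle boundary conditions.

\begin{prop}\label{preverse}
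Consider a stationary process, either on a finite graph with arbitrary weights, or on $\zz^d$ and translation invariant. Then $\sigma_0$ satisfies \eqref{gnz}. Given $\sigma_0$, the remaining times are i.i.d.\ with law $\nu_*$.
\end{prop}

We use two standard facts about the relative entropy $\Ent$. First,
\begin{equation}\label{dv}
\E_P[X]\leq\Ent(P|Q)+\log\E_Q[e^X].
\end{equation}
Second, suppose that a marked point process with law $P$ has stochastic intensity $h\,dm$ in some filtration, where $m$ is a finite deterministic measure without atoms in time. If $Q$ is the Poisson law with intensity $m$, then
\begin{equation}\label{jac}
\Ent(P|Q)\leq\E\int(h\log h-h+1)\,dm.
\end{equation}
On a bounded time interval, this follows from the likelihood ratio formula \cite{ja} and from Jensen's inequality, applied to the projection of $h$ on the filtration of the process itself. It extends to unbounded intervals by monotone convergence.

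\begin{proof}
We treat $\zz^d$. On a finite graph, the proof is the same with $\cA_0=\cA$ and no spatial averaging.

The {\it anchor} of $A\in\cA$ is its lexicographically smallest site. Let $\cA_0$ be the set of those $A$ with anchor $0$. For a translation covariant function $g(A,\xi)$, we put
\begin{gather*}
\mathsf{B}(g)=\E\sum_{A\in\cA_0,\ s\in(0,1]}g(A,\xi_{s-}),\qquad
\mathsf{R}(g)=\E\sum_{A\in\cA_0,\ s+\ell\in(0,1]}g(A,\xi_{s+\ell}),\\
\langle g\rangle=\sum_{A\in\cA_0}w(A)\E[g(A,\xi_0)],
\end{gather*}
the first two sums running over the points $(A,s,\ell)$ of $\Xi$. Definition \ref{dproc} says that $\mathsf{B}(g)=\langle hg\rangle$. We will show that the same holds for $\mathsf{R}$.

We have $\langle1\rangle\leq\la$. Since $\nu$ has mean $1$, we also have $\langle|A|h\rangle=\Pr(0\text{ is burnt})\leq1$. Moreover, $0\leq\log h\leq2d|A|\,|\log(1-p)|$ whenever $h\neq0$. Hence
$$
J:=\langle h\log h-h+1\rangle<\infty.
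$$
Because the fires have an intensity, a.s.\ no two events (fires or regrowths) occur at the same time. In particular, $h(A|\sigma_{s+\ell})>0$ for every point of $\Xi$.

We call $g$ a {\it test function} if it is bounded and covariant, and if for some $r$ it vanishes when $|A|>r$ and depends only on the scars within distance $r$ of $A$.

\smallskip
{\bf Step 1.} We check that $\mathsf{R}(\log h)=\langle h\log h\rangle$. Consider two scars $A,B$ whose lifetimes overlap. By \eqref{wh}, this pair contributes $e(A,B)|\log(1-p)|$ exactly once to the sum of $\log h$ over all fires, namely at the later of the two fires. It contributes the same amount exactly once to the sum over all regrowths, namely at the earlier of the two regrowths. By invariance under the shifts of $\zz^d\times\rr$, the two sums have the same mean per unit volume. Thus $\mathsf{R}(\log h)=\mathsf{B}(\log h)$.

\smallskip
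{\bf Step 2.} We prove that for every test function $g$,
\begin{equation}\label{var}
\mathsf{R}(g)-\langle e^g-1\rangle\leq J.
\end{equation}
Fix $M\geq r$. Let $g^M$ be $g$ evaluated after erasing the scars with size or total duration greater than $M$. By dominated convergence as $M\to\infty$, it suffices to treat $g^M$.

Let $D_n$ be the set of triples $(A,s,\ell)$ with $|A|\leq M$, anchor in $[-n-3M,n+3M]^d$, and $s+\ell\in[0,n+M]$. Let $P_n$ be the law of $\Xi$ restricted to $D_n$. Let $Q_n$ be the Poisson law on $D_n$ with intensity $w(A)ds\,\nu(d\ell)$. By \eqref{jac} and stationarity,
$$
\Ent(P_n|Q_n)\leq(2n+6M+1)^d(n+M)J.
$$
Consider
$$
X_n=\sum_{s+\ell\in(0,n]}g^M(A,\xi_{s+\ell})-\sum_Aw(A)\int_0^n\big(e^{g^M(A,\xi_t)}-1\big)dt,
$$
where both sums are restricted to anchors in $[-n,n]^d$. This is a function of the points in $D_n$. We set $g^M=0$ when the scars on which it depends overlap, which may happen under $Q_n$.

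Under $Q_n$, the triples $(A,s+\ell,\ell)$ form a Poisson process with intensity $w(A)dt\,\nu(d\ell)$. The value $g^M(A,\xi_t)$ depends only on the points with $s+\ell>t$, so it is predictable when time runs backwards. The exponential martingale then gives $\E_{Q_n}[e^{X_n}]=1$. On the other hand,
$$
\E_{P_n}[X_n]=(2n+1)^dn\big(\mathsf{R}(g^M)-\langle e^{g^M}-1\rangle\big).
$$
We apply \eqref{dv} and let $n\to\infty$.

\smallskip
{\bf Step 3.} Let $f$ be a test function and $\e\in\rr$. We apply \eqref{var} to
$$
g_j=\one_{\{|A|\leq j\}}\max(\log h,-j)+\e f
$$
and let $j\to\infty$. By dominated convergence,
$$
\mathsf{R}(\log h)+\e\mathsf{R}(f)-\langle he^{\e f}-1\rangle\leq J.
$$
By Step 1, this reads $\e\mathsf{R}(f)\leq\langle h(e^{\e f}-1)\rangle$. Letting $\e\to0$ from both sides, we get $\mathsf{R}(f)=\langle hf\rangle$. In other words, for each $B\in\cA$, the regrowths of $B$ that lead to the state $\xi$ occur at mean rate $\rho(B|\sigma)\Pr(\xi_0\in d\xi)$.

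\smallskip
{\bf Step 4.} Fix distinct $A_1,\dots,A_n\in\cA$ and $z_1,\dots,z_n>0$. Let $\Psi(\sigma)$ be bounded and depend only on the scars that meet some finite set. Put
$$
\Phi(\xi)=\Psi(\sigma)\prod_{i=1}^n\one_{\{A_i\in\sigma\}}e^{-z_iu(A_i)}.
$$
Between its jumps, $\Phi(\xi_t)$ grows at rate $(\sum_iz_i)\Phi(\xi_t)$. Its jumps have finite mean rate.

We write that $\E[\Phi(\xi_1)-\Phi(\xi_0)]=0$, using Definition \ref{dproc} for the fires and Step 3 for the regrowths. For $B\notin\{A_1,\dots,A_n\}$, the function $\Phi$ does not involve $u(B)$, so that the fires and the regrowths of $B$ cancel exactly. Denoting Laplace transforms by a hat, we are left with
$$
\Big(\sum_iz_i\Big)\E[\Phi(\xi_0)]=\sum_i(1-\hat\nu(z_i))\,
\E\Big[\rho(A_i|\sigma_0)\Psi(\sigma_0\cup\{A_i\})\prod_{j\neq i}\one_{\{A_j\in\sigma_0\}}e^{-z_ju_0(A_j)}\Big].
$$
Recall that $1-\hat\nu(z)=z\hat\nu_*(z)$. Taking $n=1$ and $z_1\to0$ gives \eqref{gnz} for local $\Psi$, hence for all $\Psi$. An induction on $n$, using \eqref{gnz}, then yields
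$$
\E[\Phi(\xi_0)]=\E\big[\Psi(\sigma_0)\one_{\{A_1,\dots,A_n\in\sigma_0\}}\big]\prod_i\hat\nu_*(z_i).
$$
This identifies the law of the remaining times.
\end{proof}

\section{Gibbs landscapes}\label{pgibbs}

\begin{lem}\label{markov}
Let $\sigma$ be Gibbs and let $\Lambda\subset V$ be finite. Let $V'$ be the set of sites whose cluster in $\omega$ is contained in $\Lambda$. Condition on $V'$ and on $(\sigma,\omega)$ outside $V'$. Then $(\sigma,\omega)$ inside $V'$ has the law described in Theorem \ref{tfin} for the graph induced by $V'$.
\end{lem}

\begin{proof}
The law of $\omega$ given the landscape $\sigma$ and given that $A\subset F(\sigma)$ is a cluster coincides with its law given the landscape $\sigma\cup\{A\}$. So \eqref{gnz} implies
\begin{equation}\label{ratio}
\E\big[\one_{\{A\in\sigma\}}\Psi(\sigma\setminus\{A\},\omega)\big]
=\la|A|\,\E\big[\one_{\{A\subset F(\sigma)\text{ is a cluster}\}}\Psi(\sigma,\omega)\big].
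\end{equation}
The conditioning forces the edges leaving $V'$ to be closed and puts no constraint inside $V'$. When $V'$ contains no scar, its edges are Bernoulli. By \eqref{ratio}, turning a cluster $A$ into a scar multiplies the probability by $\la|A|$. Hence a configuration $(\sigma',\omega')$ in $V'$ has a conditional probability proportional to $P_p(\omega')\prod_{A\in\sigma'}\la|A|$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfin}]
The process regenerates each time the last scar grows back. The number of scars is dominated by the number of customers in an $M/G/\infty$ queue with service law $\nu$. The cycles therefore have finite mean. Their law has a density, since they start with an exponential waiting time. Hence a stationary version exists, and the law of $\xi_t$ converges to it in total variation. We identify it by Proposition \ref{preverse} and Lemma \ref{markov} with $\Lambda=V$.
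\end{proof}

\begin{proof}[Proof of Theorem \ref{tgibbs}-(b)]
Let $\sigma$ be Gibbs with law $\mu$ and let $\Lambda$ be finite. Freeze the family $\sigma'$ of scars that are not contained in $\Lambda$. Inside $\Lambda$, run the stationary process with weights $w'(A)=\rho(A|\sigma')$, which exists by the previous proof. On a finite graph, \eqref{gnz} determines the law of the landscape. By Proposition \ref{preverse}, the whole landscape, frozen scars included, therefore has law $\mu$ at each time.

Let $\Xi^\Lambda$ be the resulting point process of fires. Since $\rho(A|\cdot)\leq\la|A|$, these processes are tight as $\Lambda\uparrow V$. Let $\Xi$ be a limit point.

The probability that a given site is covered at time $t$ by a frozen scar tends to $0$. The probability that it is covered by a scar of size or total duration greater than $M$ is small for large $M$, uniformly in $\Lambda$. So the landscapes at fixed times converge locally, jointly with $\Xi^\Lambda$. In particular, $\sigma_0$ has law $\mu$ for $\Xi$.

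As $\rho(A|\cdot)$ is bounded and local, the identities defining the stochastic intensity, tested against bounded continuous functions of the past, pass to the limit. Two fires of given shapes occur within a delay $\delta$ of each other, in a given bounded time interval, with probability $O(\delta)$ uniformly in $\Lambda$. Hence $\Xi$ has no simultaneous fires.

In the translation invariant case, take for $\Lambda$ a large cube with a uniformly chosen site placed at the origin.
\end{proof}

We will use the following consequence. Consider the equilibria of finite graphs that converge locally to $G$, and assume that $|C(x)|$ is tight for each $x$. Then $(\sigma,\omega)$ has local limit points, in which all clusters are finite. Both \eqref{gnz} and the conditional law of $\omega$ given $\sigma$ pass to the limit. By Theorem \ref{tgibbs}-(b), {\it each limit point is the law of $\sigma_0$ for a proper stationary process}.

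\section{Proof on trees}\label{ptree}

\begin{proof}[Proof of Theorem \ref{ttree}]
We read the factor $1+\la|C|$ as follows: either $C$ has no ignition point, with weight $1$, or it has exactly one, with weight $\la$ for each possible site. The scars are the clusters that have an ignition point.

\smallskip
{\bf Step 1.} Consider a finite rooted tree. For a site $v$, let $y_v$ be the probability that $v$ is burnt in the equilibrium of the subtree of its descendants.

If the cluster of $v$ has no ignition point, each child $c$ contributes its partition function multiplied by $(1-p)+p(1-y_c)=1-py_c$. If this cluster has an ignition point, it is either $v$ or lies behind exactly one child. Hence
\begin{equation}\label{rec}
\frac{y_v}{1-y_v}=\la+\sum_c\frac{py_c}{1-py_c}.
\end{equation}
Moreover, given that $v$ is not burnt, the edges to its children are independently open with probabilities $q_c=p(1-y_c)/(1-py_c)$. Behind an open edge, we find the equilibrium of the subtree of $c$ conditioned on $c$ not being burnt. So the cluster of $v$ is that of an independent percolation with parameters $q_c$.

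\smallskip
{\bf Step 2.} With $k$ children per site, \eqref{rec} iterates an increasing map, starting from $0$. The iterates increase to a fixed point $y\in(0,1)$. Put $q=p(1-y)/(1-py)$, which lies in $(0,p)$. Then
$$
\frac{py}{1-py}=\frac{p-q}{1-p},\qquad\frac y{1-y}=\frac{p-q}{q(1-p)}.
$$
The fixed point equation becomes \eqref{eqq}, and in particular $kq<1$.

\smallskip
{\bf Step 3.} Root a large ball of $\mathbb{T}_k$ at a fixed site $x$. For each fixed $v\neq x$, we have $y_v\to y$ as the radius tends to infinity. By \eqref{rec} with $k+1$ children and by \eqref{eqq}, the probability that $x$ is not burnt tends to
$$
\Big(1+\la+(k+1)\frac{p-q}{1-p}\Big)^{-1}=\frac1{1+\la\chi}.
$$
By Step 1 and \eqref{ratio}, for $A\ni x$,
$$
\Pr(x\in F(\sigma),\,C(x)=A)\to\frac{P_q(C(x)=A)}{1+\la\chi},\qquad
\Pr(A\in\sigma)\to\frac{\la|A|P_q(C(x)=A)}{1+\la\chi}.
$$
Since $\chi$ is the mean of $|C(x)|$ under $P_q$, these limits sum to $1$. So $|C(x)|$ is tight.

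Given $C(x)$, the components of its complement carry independent equilibria, to which the same computation applies. Iterating, we obtain local convergence. Point (a) follows from the end of Section \ref{pgibbs}. Point (b) is immediate from \eqref{eqq} and the classical asymptotics for the total size of a critical branching process with finite variance.

\smallskip
{\bf Step 4.} Let $k=1$. By Theorem \ref{tgibbs}-(a), $\sigma_0$ is Gibbs. All clusters of $\omega$ are finite, because scars are finite and $p<1$. In Lemma \ref{markov} with $\Lambda=[-n,n]$, the set $V'$ is thus an interval that a.s.\ exhausts $\zz$ as $n\to\infty$. Step 3 applies to any sequence of intervals exhausting $\zz$. Hence $\sigma_0$ has law $\mu$.
\end{proof}

\section{Contours}\label{pcont}

From now on, $d\geq2$, $p>p_c$ and $\alpha=(d-1)/d$. We write $\Lambda=\Lambda_N$ and $\phi=\phi_\Lambda$. Distances and diameters are taken in the supremum norm. The word {\it connected} refers to nearest neighbors, and {\it $*$-connected} refers to steps of length $1$ in the supremum norm. The positive constants $c_1,c_2,\dots$ depend only on $d$.

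\subsection{Good blocks}

Let $L\leq N$ be an integer. The set of {\it blocks} is $I=\{0,\dots,\lfloor N/L\rfloor\}^d$. For $x\in\Lambda$ and $i\in I$, we put
$$
\iota(x)=\lfloor x/L\rfloor\in I,\qquad Q_i=\Lambda\cap\big(Li+[-L,2L]^d\big).
$$
The sides of $Q_i$ lie between $L$ and $3L$. The boxes $Q_i$ and $Q_j$ are disjoint when $\|i-j\|\geq4$. For $D\subset I$, we denote by $D^{+r}$ the set of blocks within distance $r$ of $D$.

A block $i$ is {\it good} if two conditions hold. Every cube of side $L$ contained in $Q_i$ contains an open path of diameter $L$, and the restriction of $\omega$ to $Q_i$ has only one cluster of diameter at least $L$. We then denote by $C[i]$ the cluster of $\omega$ that contains this cluster. Otherwise, the block is {\it bad}.

Since $p>p_c$, we have $P_p(i\text{ is bad})\leq\delta(L)$, where $\delta(L)\to0$ as $L\to\infty$, uniformly in $N$ and $i$. This is the standard coarse-graining of supercritical percolation, see \cite{pi} and \cite[Section 7.4]{gr}.

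We call a cluster {\it long} if its diameter is at least $2L$. The definitions give the following.

\smallskip
(G1) If $i,j$ are good and $\|i-j\|=1$, then $C[i]=C[j]$. Indeed, $Q_i\cap Q_j$ contains a cube of side $L$.

(G2) If $C$ is long and $i\in\iota(C)$ is good, then $C[i]=C$.

(G3) If $i$ is good, then $i\in\iota(C[i])^{+2}$.

\smallskip
We also use two classical geometric facts. Let $D\subset I$ be nonempty and connected, and let $H$ be a connected component of $I\setminus D$. Let $\Gamma(H)$ be the set of blocks of $H$ adjacent to $D$. Then
\begin{equation}\label{geo}
\Gamma(H)\text{ is $*$-connected},\qquad|\Gamma(H)|\geq c_1\min(|H|,|I\setminus H|)^\alpha,
\end{equation}
where we may take $c_1\leq1$. For the first fact, which also holds in $\zz^d$, see \cite[Lemma 2.1]{dp} and \cite{ti}. The second is the isoperimetric inequality in a cube \cite{bl}.

A {\it contour} is a maximal set of bad blocks that is connected by steps of length at most $8$. At most $c_2^n$ possible contours with $n$ blocks contain a given block.

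\subsection{The Peierls estimate}

Removing a contour may merge very large clusters, so its cost in $W$ is not local. The next lemma shows that this cost is nevertheless controlled by the size of the contour.

\begin{lem}\label{cost}
Assume that $\la\leq L^{-d}$. Let $K\subset I$ be connected by steps of length at most $8$. Suppose that all blocks at distance exactly $5$ from $K$ are good for $\omega$. Then opening all the edges of the boxes $Q_i$, $i\in K$, divides $W(\omega)$ by at most $e^{c_3|K|}$.
\end{lem}

\begin{proof}
The set $D=K^{+4}$ is connected. Let $H_0,\dots,H_r$ be the components of $I\setminus D$, if there are any, with $H_0$ a largest one. Each $\Gamma(H_j)$ is $*$-connected and consists of good blocks. By (G1), $C[i]$ is the same cluster $C_j$ for all $i\in\Gamma(H_j)$.

Only the clusters that meet $\bigcup_{i\in K}Q_i$ are affected. After the merging, some cluster still contains $C_0$. So $W$ is divided by at most $\prod(1+\la|C|)$, the product running over the affected clusters $C\neq C_0$.

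Let $C$ be such a cluster. If $C$ is not long, then $\iota(C)\subset D$. If $C$ is long and $\iota(C)$ meets $H_j$, then $\iota(C)$ meets $\Gamma(H_j)$, because it is connected and meets $D$. By (G2), this forces $C=C_j$. In all cases,
$$
|C|\leq|C\cap\iota^{-1}(D)|+L^d\sum_{j\geq1:\ C_j=C}|H_j|.
$$
Since $t\mapsto\log(1+t)$ is subadditive and $\la L^d\leq1$, we obtain
$$
\sum_C\log(1+\la|C|)\leq|D|+\sum_{j\geq1}\log(1+|H_j|).
$$
For $j\geq1$ we have $|H_j|\leq|I|/2$. By \eqref{geo}, $\log(1+|H_j|)\leq c_4|\Gamma(H_j)|$. The sets $\Gamma(H_j)$ are disjoint subsets of $K^{+5}$, and the result follows.
\end{proof}

Fix $b=b(d)$ such that $c_2e^{1-b}\leq e^{-2}$. Then fix $L=L(d,p)$ such that $e^{c_3}\delta(L)^{7^{-d}}\leq e^{-b}$, and set $\la_0=L^{-d}$. With this choice, for each block $i$ and each $n\geq1$,
\begin{equation}\label{sum}
\sum_{K\ni i,\ |K|\geq n}e^{(1-b)|K|}\leq2e^{-2n},
\end{equation}
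the sum running over all possible contours.

\begin{prop}\label{peierls}
For $\la\leq\la_0$, $N\geq L$ and distinct sets $K_1,\dots,K_m\subset I$,
$$
\phi(K_1,\dots,K_m\text{ are contours})\leq\exp\Big(-b\sum_j|K_j|\Big).
$$
\end{prop}

\begin{proof}
We may assume that the $K_j$ are possible contours at mutual distances at least $9$. Let $K$ be their union, and let $R$ be the set of edges of the boxes $Q_i$, $i\in K$.

Let $\mathcal{G}$ be the event that all blocks at distance exactly $5$ from some $K_j$ are good. It contains the event to be estimated. These blocks are at distance at least $4$ from $K$, so $\mathcal{G}$ depends only on the edges outside $R$.

Fix a configuration of the edges outside $R$ for which $\mathcal{G}$ holds. Let $\omega^0$ and $\omega^1$ be its completions with $R$ entirely closed and entirely open. Applying Lemma \ref{cost} to $K_1,\dots,K_m$ in turn, we get $W(\omega^0)\leq e^{c_3|K|}W(\omega^1)$. Every other completion has a weight between $W(\omega^1)$ and $W(\omega^0)$. The conditional law under $\phi$ of the edges of $R$ thus has a density at most $e^{c_3|K|}$ with respect to $P_p$.

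The event that all blocks of $K$ are bad depends only on $R$. The set $K$ contains at least $7^{-d}|K|$ blocks at mutual distances at least $4$. So this event has $P_p$-probability at most $\delta(L)^{7^{-d}|K|}$. We conclude by the choice of $L$.
\end{proof}

\subsection{Two large clusters create a large contour}

Let $C_{\max}$ be the largest cluster of $\omega$, ties being broken by a fixed rule.

\begin{prop}\label{tail}
There are $c,\kappa>0$, depending only on $d$ and $p$, such that for all $\la\leq\la_0$, all $N,n\geq1$ and all $x\in\Lambda$,
$$
\phi\big(|C(x)|\geq n,\ C(x)\neq C_{\max}\big)\leq\kappa e^{-cn^\alpha}.
$$
\end{prop}

\begin{proof}
It suffices to bound the probability that $|C(x)|=n$ and $C(x)\neq C_{\max}$, for $n>(2L)^d$. On this event, $C=C(x)$ and $C'=C_{\max}$ are distinct long clusters. Put $D=\iota(C)^{+2}$, which is connected, and
$$
Y=\big(\iota(C')\cap D\big)\cup\bigcup_H\Gamma(H).
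$$
Here $H$ runs over the components of $I\setminus D$ that meet $\iota(C')$.

\smallskip
{\bf Step 1.} The set $Y$ is $*$-connected. If $\iota(C')$ misses $D$, then $Y$ is a single set $\Gamma(H)$. Otherwise, each $\Gamma(H)$ meets the connected set $\iota(C')$, and each excursion of a path of $\iota(C')$ into $H$ can be replaced by a $*$-path in $\Gamma(H)$.

\smallskip
{\bf Step 2.} We have $|Y|\geq c_1(n/L^d)^\alpha$. Indeed, if one of the components $H$ has $|H|>|I|/2$, then \eqref{geo} gives $|Y|\geq c_1|D|^\alpha\geq c_1|\iota(C)|^\alpha$. Otherwise,
$$
|Y|\geq|\iota(C')\cap D|+c_1\sum_H|H|^\alpha\geq c_1|\iota(C')|^\alpha.
$$

{\bf Step 3.} Each $j\in Y$ is within distance $3$ of a bad block. To see this, join $j$ to $\iota(C)$ by a $*$-path with at most $3$ steps. If this path were entirely good, (G1) and (G2) would give $C[j]=C$. For $j\in\Gamma(H)$ this contradicts (G3), since $j\notin D$. For $j\in\iota(C')$ it contradicts (G2).

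\smallskip
{\bf Step 4.} Assign to each block of $Y$ a bad block within distance $3$. By Step 1, these bad blocks are connected by steps of length at most $7$, so they belong to a single contour $K$. This contour satisfies $|K|\geq7^{-d}c_1(n/L^d)^\alpha$, and it comes within distance $n+6$ of $\iota(x)$. By Proposition \ref{peierls} and \eqref{sum}, this has probability at most
$$
2(2n+13)^d\exp\big(-2\cdot7^{-d}c_1(n/L^d)^\alpha\big).
$$
Summing over $n$ ends the proof.
\end{proof}

\section{Proof of the scaling limit}\label{pbox}

\begin{proof}[Proof of Theorem \ref{tbox}]
{\bf Step 1.} By Theorem \ref{tfin},
$$
\Pr(S\geq n)=\frac1{|\Lambda|}\sum_{x\in\Lambda}\E_\phi\Big[\frac{\one_{\{|C(x)|\geq n\}}}{1+\la|C(x)|}\Big].
$$
The sites of $C_{\max}$ contribute at most $1/(\la|\Lambda|)$. Proposition \ref{tail} bounds the contribution of the others. This proves (a).

\smallskip
{\bf Step 2.} We now work in the limit of (b), and show that $|C_{\max}|/|\Lambda|\to\theta(p)$ in probability. Let $X_n$ be the number of sites whose cluster has more than $n$ sites. Changing one edge changes $X_n$ by at most $2n$. By the bounded differences inequality, for $n$ and $\e$ fixed and $N$ large,
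$$
P_p\Big(\Big|\frac{X_n}{|\Lambda|}-\theta_n\Big|>\e\Big)\leq2e^{-\gamma|\Lambda|}.
$$
Here $\theta_n$ is the probability that $|C(0)|>n$ in $\zz^d$, and $\gamma=\gamma(d,n,\e)>0$.

Since $\phi\leq e^{\la|\Lambda|}P_p$ and $\la\to0$, we deduce that $X_n/|\Lambda|\to\theta_n$ in $\phi$-probability. By Proposition \ref{tail},
$$
\E_\phi\big|X_n-|C_{\max}|\big|\leq n+\kappa e^{-cn^\alpha}|\Lambda|.
$$
It remains to let $n\to\infty$.

\smallskip
{\bf Step 3.} Since $\la|\Lambda|\to\infty$, the cluster $C_{\max}$ is a scar with probability tending to $1$. The other scars cover on average at most
$$
\la\sum_x\E_\phi\big[|C(x)|\one_{\{C(x)\neq C_{\max}\}}\big]=O(\la|\Lambda|)
$$
sites, by Proposition \ref{tail}. So the density of trees tends to $1-\theta(p)$.

Let $n_t$ be the number of giant scars at time $t$. We have $n_t\leq2/\theta(p)$, and we have just seen that $n_0=1$ with probability tending to $1$. Hence $\E|n_0-1|\to0$.

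As $\nu$ has mean $1$, the mean number of fires per unit time with size in a given range equals the mean number of scars at time $0$ with size in that range. Thus the giant fires have rate $\E[n_0]\to1$. Those whose relative size differs from $\theta(p)$ by more than $\e$ have a rate tending to $0$.

\smallskip
{\bf Step 4.} Consider the point process of pairs $(s,\ell)$ associated with the giant fires. Its mean measure is $\E[n_0]\,ds\,\nu(d\ell)$. So it is tight, and long durations contribute uniformly little to $n_t$.

Take a limit point. Since $\E\int_{-T}^T|n_t-1|dt\to0$ for all $T$, its intervals $[s,s+\ell)$ cover almost every time exactly once. They therefore tile $\rr$. Numbering the fires that occur after time $0$, we get $s_{j+1}=s_j+\ell_j$.

Before the limit, the durations $\ell_1,\ell_2,\dots$ are i.i.d.\ with law $\nu$ and independent of $s_1$. This persists in the limit. The limit is thus a delayed renewal process with inter-arrival law $\nu$. Since it is stationary, it is the stationary renewal process.
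\end{proof}

\section{Proof on the infinite lattice}\label{pinf}

\begin{proof}[Proof of Theorem \ref{tinf}-(a)]
Here $p$ is arbitrary. By the end of Section \ref{pgibbs}, it suffices to show that $|C(0)|$ is tight for the equilibria of the tori $(\zz/N\zz)^d$.

Since $W$ is decreasing, each edge is open with conditional probability at most $p$ given the others. So $\omega$ is dominated by $P_p$, which settles the case $\theta(p)=0$.

Next, apply \eqref{gnz} with $A=\{x\}$ and with $\Psi$ a function of $F(\sigma)\setminus\{x\}$. We find that $x$ carries a tree with conditional probability at most $(1+\la(1-p)^{2d})^{-1}$, given the states of all other sites. If $\la\geq2d(1-p)^{-2d}$, the forest is thus dominated by site percolation with parameter $1/(2d+1)$, which is subcritical. Hence $\Pr(0\in F(\sigma),|C(0)|=n)$ decays exponentially in $n$, uniformly in $N$. By \eqref{ratio}, $\Pr(|C(0)|=n)$ is this quantity multiplied by $1+\la n$, and tightness follows.
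\end{proof}

\begin{proof}[Proof of Theorem \ref{tinf}-(b)]
Let $p>p_c$ and $\la\leq\la_0$, and suppose that a proper translation invariant stationary process exists. By Theorem \ref{tgibbs}-(a), $\sigma_0$ is Gibbs. The attached configuration $\omega$ is translation invariant and has only finite clusters. Let $\mu_\Lambda$ be the law of its restriction to $\Lambda=\Lambda_N$.

\smallskip
{\bf Step 1.} We show that $\Ent(\mu_\Lambda|\phi)=o(N^d)$. Take $V'$ as in Lemma \ref{markov} and put $U=\Lambda\setminus V'$. Since all clusters are finite, $\E|U|=o(N^d)$.

Under the conditioning of that lemma, the edges touching $U$ are fixed, those between $U$ and $V'$ being closed. The configuration $\omega'$ in $V'$ has law $\phi_{V'}$. For the resulting configuration $\omega$ in $\Lambda$, we have
$$
P_p(\omega)\geq\min(p,1-p)^{2d|U|}P_p(\omega'),\qquad W(\omega)\geq W(\omega').
$$
Moreover $Z_\Lambda\leq(1+\la)^{|U|}Z_{V'}$, since closing the edges that touch $U$ can only increase $W$. Hence $\phi_{V'}(\omega')\leq e^{\gamma|U|}\phi(\omega)$, for some $\gamma=\gamma(d,p,\la)$. By convexity of the relative entropy, $\Ent(\mu_\Lambda|\phi)\leq\gamma\E|U|$.

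\smallskip
{\bf Step 2.} Let $M_n$ be the number of blocks of $I$ that belong to a contour with at least $n$ blocks. We expand
$$
e^{M_n}=\prod_K\big(1+(e^{|K|}-1)\big),
$$
the product running over these contours. By Proposition \ref{peierls} and \eqref{sum},
$$
\log\E_\phi[e^{M_n}]\leq\sum_{|K|\geq n}e^{(1-b)|K|}\leq2e^{-2n}|I|.
$$
Then \eqref{dv} and Step 1 give $\E_{\mu_\Lambda}[M_n]\leq2e^{-2n}|I|+o(N^d)$.

Define blocks and contours in the same way in $\zz^d$. Whether a block belongs to a contour with at least $n$ blocks depends only on the blocks within distance $8n$. Letting $N\to\infty$ and using translation invariance, we obtain, for every $i\in\zz^d$,
$$
\Pr(i\text{ belongs to a contour with at least }n\text{ blocks})\leq2e^{-2n}.
$$

{\bf Step 3.} Suppose that the block $0$ is good and that its connected component of good blocks is finite. The outer boundary of this component is a $*$-connected set of bad blocks. It contains $(n,0,\dots,0)$ for some $n\geq1$, and also a block of the negative first half-axis, so it has at least $n$ elements.

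By Step 2, the block $0$ therefore belongs to an infinite connected set of good blocks with probability at least
$$
1-2e^{-2}-\sum_{n\geq1}2e^{-2n}>0.
$$
On this event, (G1) provides an infinite cluster of $\omega$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdbj} J. van den Berg, A. A. J\'arai, On the asymptotic density in a one-dimensional self-organized critical forest-fire model, Comm. Math. Phys. 253 (2005).

\bibitem{vdbn} J. van den Berg, P. Nolin, Near-critical 2D percolation with heavy-tailed impurities, forest fires and frozen percolation, Probab. Theory Related Fields 181 (2021).

\bibitem{bl} B. Bollob\'as, I. Leader, Edge-isoperimetric inequalities in the grid, Combinatorica 11 (1991).

\bibitem{bf1} X. Bressaud, N. Fournier, On the invariant distribution of a one-dimensional avalanche process, Ann. Probab. 37 (2009).

\bibitem{bf2} X. Bressaud, N. Fournier, Asymptotics of one-dimensional forest fire processes, Ann. Probab. 38 (2010).

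\bibitem{bf3} X. Bressaud, N. Fournier, One-dimensional general forest fire processes, arXiv:1101.0480.

\bibitem{bp} R. Brouwer, J. Pennanen, The cluster size distribution for a forest-fire process on $\zz$, Electron. J. Probab. 11 (2006).

\bibitem{bll} D. Y. Burman, J. P. Lehoczky, Y. Lim, Insensitivity of blocking probabilities in a circuit-switching network, J. Appl. Probab. 21 (1984).

\bibitem{ckr} K. E. Chan, P. L. Krapivsky, S. Redner, Synchronization and coarsening (without SOC) in a forest-fire model, arXiv:cond-mat/0203356.

\bibitem{dp} J.-D. Deuschel, A. Pisztora, Surface order large deviations for high-density percolation, Probab. Theory Related Fields 104 (1996).

\bibitem{dr} B. Drossel, Self-organized criticality and synchronization in a forest-fire model, Phys. Rev. Lett. 76 (1996).

\bibitem{dcs} B. Drossel, S. Clar, F. Schwabl, Crossover from percolation to self-organized criticality, Phys. Rev. E 50 (1994).

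\bibitem{ds} B. Drossel, F. Schwabl, Self-organized critical forest-fire model, Phys. Rev. Lett. 69 (1992).

\bibitem{du} M. D\"urre, Existence of multi-dimensional infinite volume self-organized critical forest-fire models, Electron. J. Probab. 11 (2006).

\bibitem{g} P. Grassberger, Critical behaviour of the Drossel--Schwabl forest fire model, New J. Phys. 4 (2002).

\bibitem{gr} G. Grimmett, Percolation, second edition, Springer, 1999.

\bibitem{ho} R. Holley, Free energy in a Markovian model of a lattice spin system, Comm. Math. Phys. 23 (1971).

\bibitem{ja} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, Z. Wahrsch. Verw. Gebiete 31 (1975).

\bibitem{kms} D. Kiss, I. Manolescu, V. Sidoravicius, Planar lattices do not recover from forest fires, Ann. Probab. 43 (2015).

\bibitem{pi} A. Pisztora, Surface order large deviations for Ising, Potts and percolation models, Probab. Theory Related Fields 104 (1996).

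\bibitem{pj} G. Pruessner, H. J. Jensen, Broken scaling in the forest-fire model, Phys. Rev. E 65 (2002).

\bibitem{rt} B. R\'ath, B. T\'oth, Erd\H{o}s--R\'enyi random graphs + forest fires = self-organized criticality, Electron. J. Probab. 14 (2009).

\bibitem{st} A. Stahl, Existence of a stationary distribution for multi-dimensional infinite volume forest-fire processes, preprint.

\bibitem{ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{w} U. Wolff, Collective Monte Carlo updating for spin systems, Phys. Rev. Lett. 62 (1989).

\bibitem{za} S. Zachary, A note on insensitivity in stochastic networks, J. Appl. Probab. 44 (2007).

\end{thebibliography}

\end{document}
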